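\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{A direct proof of the formulae for two-variable Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand\bB{{\mathbf B}}
\newcommand\bG{{\mathbf G}}
\newcommand\bL{{\mathbf L}}
\newcommand\bM{{\mathbf M}}
\newcommand\bP{{\mathbf P}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}
\newcommand\bV{{\mathbf V}}
\newcommand\bX{{\mathbf X}}
\newcommand\bZ{{\mathbf Z}}
\newcommand\CI{{\mathcal I}}
\newcommand\CL{{\mathcal L}}
\newcommand\CY{{\mathcal Y}}
\newcommand\tY{{\tilde\CY}}
\newcommand\fc{{\mathfrak c}}
\newcommand\GF{{\bG^F}}
\newcommand\LF{{\bL^F}}
\newcommand\Lo{{\bL_\CI}}
\newcommand\IG{{\CI_\bG}}
\newcommand\inv{^{-1}}
\newcommand\RLG{R_\bL^\bG}
\newcommand\sR{{}^*\!R_\bL^\bG}
\newcommand\scal[3]{\langle#1,#2\rangle_{#3}}
\DeclareMathOperator\codim{codim}
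\DeclareMathOperator\pr{pr}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand\theenumi{\roman{enumi}}
\begin{document}
\begin{abstract}
Digne and Michel deduced two formulae for two-variable Green functions from
the Lusztig--Shoji comparison of Lusztig induction with induction of character
sheaves. We prove the formulae directly, by translating the second variable by
a central element of the Levi subgroup. The comparison of generalised Green
functions becomes a corollary, and no assumption on $q$ or on the centre is
needed.
\end{abstract}
\maketitle

Throughout, $\bG$ is a connected reductive group over $\overline{\mathbb F}_p$
and $F$ is a Frobenius root, so that for some $\delta$ the map $F^\delta$
defines $\bG$ over the field with $q^\delta$ elements. We fix a parabolic
subgroup $\bP$, with unipotent radical $\bU$ and an $F$-stable Levi complement
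$\bL$, and we put $\bZ=Z^0(\bL)$. We identify $\overline{\mathbb Q}_\ell$ with
$\mathbb C$. Traces on cohomology and on stalks of complexes are alternating
sums over the degrees.

Let $(g,l)\in\GF\times\LF$ act by $x\mapsto gxl\inv$ on
$\bX=\{x\in\bG\mid x\inv F(x)\in F(\bU)\}$, and let $\Lambda(g,l)$ be its trace
on $H^*_c(\bX)$. The image of $\bX$ in $\bG/\bU$ gives the same traces, the
fibres being affine spaces. Lusztig induction and restriction are
$$\RLG(\psi)(g)=|\LF|\inv\sum_{l\in\LF}\Lambda(g,l)\psi(l),\qquad
\sR(\chi)(l)=|\GF|\inv\sum_{g\in\GF}\Lambda(g,l)\chi(g).$$
The two-variable Green function, normalised as the formulae of \cite{DM}
require, is $Q_\bL^\bG(u,v)=|\LF|\inv\Lambda(u,v)$ for $u$ and $v$ unipotent.

Digne and Michel \cite[Propositions 3 and 4]{DM} give two formulae for
$Q_\bL^\bG$ when $q$ is large or $Z(\bG)$ is connected; see also
\cite{Lubeck}. Their proof quotes the fact that $\RLG$ takes the generalised
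Green functions of $\bL$ to those of $\bG$. That fact is equivalent to the first
formula and carries all its difficulty. It comes from the main theorem of
Lusztig's \cite{GF} for large $q$, and from Shoji's work on almost characters
\cite{Sh1,Sh2} for connected centre; Geck \cite{Ge2} reports the remaining case
as open. An approach to Deligne--Lusztig induction by categorical traces is
developed in \cite{GRV}.

We prove both formulae for all $\bG$ and $q$ (Propositions \ref{first} and
\ref{second}) without quoting any comparison theorem. A generalised Green
function is the restriction to unipotent elements of a characteristic function
$\chi$. We show by counting points that $\sR(\chi)(v)=\sR(\chi)(sv)$ whenever
$s$ is an $N$-th power in $\bZ^F$, for a fixed $N$. If $s$ is generic, the
right-hand side is just $\chi(sv)$, and the formulae follow. If $\bZ^F$ is too
small to contain such an $s$, we enlarge the field and come back by a
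congruence.

We need three general facts on $\ell$-adic cohomology.

\begin{proposition}\label{cohomology}
Let $\bV$ be an affine variety and $h$ an automorphism of $\bV$ of finite order.
\begin{enumerate}
\item The trace of $h$ on $H^*_c(\bV)$ is an integer. For any Frobenius
endomorphism $\Phi$ commuting with $h$, it is the value at $t=\infty$ of the
rational function $-\sum_{k\ge1}|\{x\in\bV\mid\Phi^k(x)=h(x)\}|\,t^k$.
\item It equals the trace of the $p$-part of $h$ on $H^*_c(\bV^{h'})$, where $h'$
is the $p'$-part of $h$.
\item Let $f$ be an endomorphism of $\bV$ some power of which is a Frobenius
endomorphism, and let $K$ be a complex with an isomorphism $f^*K\to K$. Then the
trace of $f$ on $H^*_c(\bV,K)$ is the sum of its traces on the stalks $K_y$, for
$y\in\bV^f$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) and (ii) see \cite[3.2, 3.3]{DL} or \cite[\S8.1]{DMbook}. Part (iii) is
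Grothendieck's trace formula if $f$ is a Frobenius endomorphism. In general
(this matters only for Suzuki and Ree groups), embed $\bV$ in $\mathbb P^m$ so
that a power $f^e$ is induced by a standard Frobenius $\Phi$. Then
$y\mapsto(y,fy,\dots,f^{e-1}y)$ embeds $\bV$ in $(\mathbb P^m)^e$, and $f$
extends to the bijection $(y_1,\dots,y_e)\mapsto(y_2,\dots,y_e,\Phi y_1)$, whose
graph is transversal to the diagonal. Apply the Lefschetz--Verdier formula to
the extension of $K$ by zero: by \cite{Va}, the local term at a transversal
fixed point is the trace on the stalk.
\end{proof}

\section*{Generalised Green functions}
A \emph{datum} of $\bG$ is a pair $\fc=(\bM,\iota)$, where $\bM$ is a Levi
subgroup and $\iota$ is an irreducible cuspidal local system on a unipotent
class $C_\iota$ of $\bM$. The conjugacy classes of data are finite in number and
index the blocks of the generalised Springer correspondence. The stabiliser of
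$\fc$ is $N_\bG(\bM)$ by \cite[9.2]{ICC}. We write
$W_\bG(\bM)=N_\bG(\bM)/\bM$, and $g_s$ for the semisimple part of $g$.

Following \cite[8.1--8.3]{CS}, consider
$$\tilde\bS^\bG_\fc=\{(g,x\bM)\in\bG\times\bG/\bM\mid
x\inv gx\in Z^0(\bM)C_\iota,\ C^0_\bG(g_s)={}^x\bM\}.$$
It is a finite \'etale covering of its first projection $\bS^\bG_\fc$, and it
carries the local system given by $\iota$ at the unipotent part of $x\inv gx$.
Let $K^\bG_\fc$ be the intersection cohomology extension to $\bG$ of the direct
image of this local system, placed in degree $0$ on $\bS^\bG_\fc$.

When $\fc$ is $F$-stable we choose an isomorphism $F^*\iota\to\iota$ of finite
order on the stalks at rational points; it is unique up to a root of unity. It
induces $\varphi:F^*K^\bG_\fc\to K^\bG_\fc$. For $g\in\GF$, let
$\chi^\bG_\fc(g)$ be $q^{c_\iota}$ times the trace of $\varphi$ on the stalk at
$g$, where $c_\iota=\frac12(\codim_\bM C_\iota-\dim Z(\bM))$. The
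\emph{generalised Green function} $Q^\bG_\fc$ equals $\chi^\bG_\fc$ on unipotent
elements and $0$ elsewhere.

We also recall what character sheaves are (\cite[\S12]{CS}, \cite[\S5]{MS}).
Take a maximal torus $\bT$ in a Borel subgroup $\bB$, an element
$w\in W_\bG(\bT)$ and a $w$-stable Kummer local system $\CL$ on $\bT$. Pull $\CL$
back to $\bB w\bB=R_u(\bB)\dot w\bT R_u(\bB)$, and let $J$ be its intersection
cohomology extension to $\bG$. The inverse image of $J$ under
$(g,h)\mapsto h\inv gh$ descends to a complex $\tilde J$ on $\bG\times\bG/\bB$.
Up to shift, the character sheaves are the simple direct summands of the
complexes $\pi_!\tilde J$, where $\pi$ is the projection to $\bG$. If
$\CL^{\otimes N}$ is trivial, then
\begin{equation}\label{J}
\text{$J$ has isomorphic inverse images under $(g,t)\mapsto gt^N$ and
$(g,t)\mapsto g$.}
\end{equation}
Indeed both maps $\bG\times\bT\to\bG$ are smooth, and the assertion is clear over
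$\bB w\bB$.

We quote two results of this theory. Their statements do not involve $\bX$, and
both are also prerequisites of the proof in \cite{DM}.

\begin{proposition}\label{known}
\leavevmode
\begin{enumerate}
\item Up to shift, $K^\bG_\fc$ is a direct sum of character sheaves.
\item As $\fc$ runs over the $F$-stable data up to $\GF$-conjugacy, the
$Q^\bG_\fc$ form an orthogonal basis of the unipotently supported class
functions, and
$\scal{Q^\bG_\fc}{Q^\bG_\fc}\GF=|W_\bG(\bM)^F|/|Z^0(\bM)^F|$.
\end{enumerate}
\end{proposition}
Part (i) is \cite[23.1]{CS}; for arbitrary $p$ see \cite[Theorem 2]{Os}. Part
(ii) is \cite[9.11, 24.2, 24.3]{CS}, in the form \cite[Corollary 3.5]{DLM}, and
holds for all $p$ by \cite{clean}. These sources are written for Frobenius
endomorphisms. We use (ii), and the identities of \cite[\S4]{DLM} recalled
later, for Frobenius roots as well, exactly as \cite{DM} does.

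By (i) we may fix $N\ge1$ such that every $K^\bG_\fc$ is a sum of shifted
summands of complexes $\pi_!\tilde J$ with $\CL^{\otimes N}$ trivial. This
property does not involve $F$ or the choice of $(\bT,\bB)$. Taking external
tensor products shows that the same $N$ serves for every power $\bG^r$.

\section*{Lusztig restriction and central translations}
\begin{proposition}\label{translation}
Let $\fc$ be an $F$-stable datum and let $l\in\LF$. Then
$\sR(\chi^\bG_\fc)(lz^N)$ is independent of $z\in\bZ^F$.
\end{proposition}
The cyclic twist of $F$ used below is the device of Shintani descent, and goes
back in this context to \cite{GF}. The last step of the proof is a parabolic form
of the monodromy property of character sheaves \cite{MV}.
\begin{proof}
Write $K=K^\bG_\fc$, $\chi=\chi^\bG_\fc$ and $l_z=lz^N$. Choose $d$ such that
$F^d$ is a Frobenius endomorphism stabilising $\bU$. By Proposition
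\ref{cohomology}(i) it is enough to show, for each positive multiple $n$ of $d$,
that
$$S(z)=\sum_{g\in\GF}\chi(g)\,|\{x\in\bX\mid F^n(x)=gxl_z\inv\}|$$
is independent of $z\in\bZ^F$.

\emph{We first write $S$ as the trace function of a complex on $\bZ$.} Put
$\bV=F(\bU)\times F^2(\bU)\times\dots\times F^n(\bU)$; the last factor is $\bU$.
Define $\mu:\bV\times\bZ\to\bG$ and a finite bijective endomorphism $f$ of
$\bV\times\bZ$ by
\begin{align*}
\mu(u_1,\dots,u_n,z)&=u_1\cdots u_nl_z,\\
f(u_1,\dots,u_n,z)&=(a,F(u_1),\dots,F(u_{n-1}),F(z)),
\quad\text{where }a=F(l_z\inv u_nl_z).
\end{align*}
Then $\mu\circ f=a(F\circ\mu)a\inv$. The $\bG$-equivariance of $K$ gives
isomorphisms $e_x:K_h\to K_{xhx\inv}$ with $e_{xy}=e_xe_y$. They satisfy
$\varphi e_{F(x)}=e_x\varphi$, since $K$ is a shifted perverse sheaf and $\bG$ is
connected. Thus $\varphi e_a\inv$ is an isomorphism $f^*\mu^*K\to\mu^*K$.

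Let $z\in\bZ^F$. The fixed points of $f$ above $z$ are the points
$$y=(u,F(u),\dots,F^{n-1}(u),z)\quad\text{with }u\in F(\bU),\
F^n(u)=l_zul_z\inv.$$
On the other hand, take $x\in\bX$ and put $u=x\inv F(x)$ and
$g=F^n(x)l_zx\inv$. Then $F(g)=F^n(x)F^n(u)l_zu\inv x\inv$, so $g\in\GF$ if and
only if $F^n(u)=l_zul_z\inv$. By Lang's theorem, each fixed point $y$ therefore
corresponds to exactly $|\GF|$ of the pairs $(g,x)$ counted in $S(z)$. For such a
pair we have $\mu(y)=x\inv gx$ and $a=u$, whence
$$\varphi e_a\inv=\varphi e_{F(x)}\inv e_x=e_x\inv\varphi e_x.$$
So the trace of $f$ on the stalk at $y$ is that of $\varphi$ on $K_g$.

On $\bV\times\{z\}$ the map $f^n$ is $F^n$ followed by conjugation by $l_z\inv$,
so a power of $f$ is a Frobenius endomorphism there. By Proposition
\ref{cohomology}(iii), $S(z)$ is $q^{c_\iota}|\GF|$ times the trace at $z$ of the
isomorphism $F^*\pr_!\mu^*K\to\pr_!\mu^*K$ induced by $f$, where $\pr$ is the
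projection to $\bZ$.

\emph{We now show that this trace is constant.} Call a complex on $\bZ$
unipotent if its cohomology sheaves are successive extensions of constant
sheaves. A unipotent complex has constant trace on $\bZ^F$, for any
$F$-structure. Indeed the largest constant subsheaf of a cohomology sheaf is
$F$-stable and has constant trace, as $\bZ$ is connected, and we conclude by
induction on the rank. Unipotent complexes are stable under shifts, cones and
direct summands. By the choice of $N$, it remains to prove that
$\pr_!\mu^*\pi_!\tilde J$ is unipotent when $J$ satisfies \eqref{J}. We may take
$\bT\subseteq\bL$ and $\bB\subseteq\bP$.

By base change, this complex is the direct image with compact supports of
$(\mu\times1)^*\tilde J$ under $\bV\times\bZ\times\bG/\bB\to\bZ$. It suffices to
treat each Bruhat cell of $\bG/\bB$ separately. The points of a cell are uniquely
written $b\dot x\bB$, with $\dot x\in N_\bG(\bT)$ fixed and $b$ in a closed
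subgroup of $\bB$. On that cell our complex is the inverse image of $J$ under
$$(u_1,\dots,u_n,z,b)\mapsto\dot x\inv b\inv u_1\cdots u_nlz^Nb\dot x.$$
Since $z$ is central in $\bP/\bU$, we have $u_nlz^Nb=u'_nlbz^N$ with
$u'_n\in\bU$, and we may use $u'_n$ as a coordinate in place of $u_n$. The value
of the above map is then
$$(\dot x\inv b\inv u_1\cdots u_{n-1}u'_nlb\dot x)\,(\dot x\inv z\dot x)^N.$$
By \eqref{J}, the inverse image of $J$ comes from the coordinates other than $z$.
Its direct image on $\bZ$ thus has constant cohomology sheaves.
\end{proof}

The next lemma consists of special cases of the character formulae
\cite[10.1.2]{DMbook} and \cite[8.5]{CS}. We include their short proofs.

\begin{lemma}\label{generic}
Let $s\in\bZ^F$ satisfy $C_\bG^0(s)=\bL$, and let $v\in\LF$ be unipotent. Then
$$\sR(\chi^\bG_\fc)(sv)=\chi^\bG_\fc(sv)=
|\LF|\inv\sum_{\{x\in\GF\mid{}^x\bM\subseteq\bL\}}Q^\bL_{{}^x\fc}(v),$$
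where ${}^x\fc$ carries the $F$-structure transported from $\fc=(\bM,\iota)$.
\end{lemma}
\begin{proof}
If $x\in\bX$ is fixed by $(g_s,s)$, then $g_s=xsx\inv$. So $x\inv F(x)$ lies in
$C_{F(\bU)}(s)=1$, that is $x\in\GF$. Proposition \ref{cohomology}(ii) gives
$\Lambda(g,sv)=|\{x\in\GF\mid g=xsvx\inv\}|$, which is the first equality.

The open subset $\bL'=\{l\in\bL\mid C^0_\bG(l_s)\subseteq\bL\}$ of $\bL$ contains
$sv$. The conjugation map $\bG\times\bL'\to\bG$ is smooth, so
$K^\bG_\fc|_{\bL'}$ is the intersection cohomology extension of its restriction
to $\bS^\bG_\fc\cap\bL'$. A point $(l,x\bM)$ of $\tilde\bS^\bG_\fc$ above $\bL'$
has ${}^x\bM=C^0_\bG(l_s)\subseteq\bL$. Sorting these points by the coset
$\bL x$, we see that above $\bL'$ the covering $\tilde\bS^\bG_\fc$ is the
disjoint union of the $\tilde\bS^\bL_{{}^x\fc}$. Hence
$$K^\bG_\fc|_{\bL'}\simeq\bigoplus_{\bL x}K^\bL_{{}^x\fc}|_{\bL'},$$
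the sum being over the finitely many cosets with ${}^x\bM\subseteq\bL$. Only the
$F$-stable cosets contribute to the trace, and each has $|\LF|$ rational points.
Finally $\chi^\bL_{{}^x\fc}(sv)=\chi^\bL_{{}^x\fc}(v)$, because translation by
the central element $s$ of $\bL$ preserves $\tilde\bS^\bL_{{}^x\fc}$, its local
system and its $F$-structure.
\end{proof}

\section*{The two formulae}
Let $\CI$ be an $F$-stable block of $\bL$, let $\Lo$ be the Levi subgroup of an
$F$-stable datum of $\CI$, and let $\IG$ be the block of $\bG$ defined by this
datum. By Lang's theorem, the $\LF$-classes of $F$-stable data of $\CI$
correspond to the $W_\bL(\Lo)$-classes in $W_\bL(\Lo)F$. If $\fc=(\bM,\iota)$ has
type $wF$, then $|Z^0(\bM)^F|=|Z^0(\Lo)^{wF}|$ and $W_\bL(\bM)^F$ is isomorphic
to the centraliser of $wF$. The functions $Q^{\bL,\CI}_{wF}$ and
$Q^{\bG,\IG}_{wF}$ of \cite{DM} are $Q^\bL_\fc$ and $Q^\bG_\fc$, for one choice
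of the $F$-structure on $\iota$ (see \cite[24.2]{CS} and \cite[\S3]{DLM}).

\begin{proposition}\label{first}
For all unipotent $u\in\GF$ and $v\in\LF$,
$$Q^\bG_\bL(u,v)=|\LF|\inv\sum_\CI\sum_{w\in W_\bL(\Lo)}
\frac{|Z^0(\Lo)^{wF}|}{|W_\bL(\Lo)|}\,
\overline{Q^{\bG,\IG}_{wF}(u)}\,Q^{\bL,\CI}_{wF}(v),$$
the first sum being over the $F$-stable blocks of $\bL$.
\end{proposition}
The second half of the proof borrows two ideas. Restriction of scalars, with its
cyclic automorphism, comes from Digne \cite{Di} and was used by Cotner \cite{Co}
to reduce the Mackey formula to large $q$. The congruence on stalks was used by
Geck \cite{Ge1,Ge2}. Applied to the closed formula above, these ideas need no
Glauberman correspondence.
\begin{proof}
Grouping the $wF$ into classes, we have to prove
\begin{equation}\label{classes}
\Lambda(u,v)=\sum_{\fc=(\bM,\iota)}\frac{|Z^0(\bM)^F|}{|W_\bL(\bM)^F|}\,
\overline{Q^\bG_\fc(u)}\,Q^\bL_\fc(v),
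\end{equation}
where $\fc$ runs over the $F$-stable data of $\bL$ up to $\LF$-conjugacy. The
terms do not depend on the $F$-structures chosen.

\emph{Assume first that some $z\in\bZ^F$ satisfies $C^0_\bG(z^N)=\bL$.} By
Proposition \ref{cohomology}(ii), $\Lambda(g,v)=0$ unless $g$ is unipotent. So
Proposition \ref{translation} and Lemma \ref{generic} give
$$\sR(Q^\bG_\fc)(v)=\sR(\chi^\bG_\fc)(v)=\sR(\chi^\bG_\fc)(z^Nv)=
|\LF|\inv\sum_{\{x\in\GF\mid{}^x\bM\subseteq\bL\}}Q^\bL_{{}^x\fc}(v).$$
Let $\theta_u$ be the function equal to $|C_\GF(u)|$ on the class of $u$ and to
$0$ elsewhere, and put $m_\fc=|\bM^F||Z^0(\bM)^F|$. The datum $\fc$ has
$|\GF|/(|\bM^F||W_\bG(\bM)^F|)$ conjugates under $\GF$, so Proposition
\ref{known}(ii) gives
$$\theta_u=|\GF|\inv\sum_\fc m_\fc\,\overline{Q^\bG_\fc(u)}\,Q^\bG_\fc,$$
the sum being over all $F$-stable data of $\bG$. Apply $\sR$ and evaluate at $v$.
We have $Q^\bG_{{}^x\fc}=Q^\bG_\fc$, and each $F$-stable datum of $\bL$ equals
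${}^x\fc$ for $|\GF|$ pairs $(\fc,x)$. Hence
$$\Lambda(u,v)=\sR(\theta_u)(v)=
|\LF|\inv\sum_\fc m_\fc\,\overline{Q^\bG_\fc(u)}\,Q^\bL_\fc(v),$$
the sum being now over all $F$-stable data of $\bL$. This is \eqref{classes}.

\emph{In general}, let $r$ be a large prime, and let $\sigma$ be the automorphism
$(x_1,\dots,x_r)\mapsto(x_r,x_1,\dots,x_{r-1})$ of $\bG^r$. We replace
$(\bG,\bP,\bL,F)$ by $(\bG^r,\bP^r,\bL^r,\sigma F)$ and embed $u$ and $v$
diagonally. Let $\Lambda_r$ and $\Sigma_r$ be the left and right sides of
\eqref{classes} in this new situation, and $\Lambda_1$ and $\Sigma_1$ the
original ones. We make three observations.

(a) \emph{$\Lambda_r=\Sigma_r$.} The $t\in\bZ$ with $C^0_\bG(t^N)=\bL$ form a
dense, open, $F$-stable subset. By the trace formula and Deligne's bounds it has
$q^{r\dim\bZ}(1+o(1))$ points fixed by $F^r$. For such a point $t$, the first
case applies with $z=(t,F(t),\dots,F^{r-1}(t))$, since $N$ serves for $\bG^r$.

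(b) \emph{$\Lambda_r\equiv\Lambda_1\pmod r$.} The automorphism $\sigma$ acts on
the variety $\{x\in\bG^r\mid x\inv\sigma F(x)\in F(\bU)^r\}$ which defines
$\Lambda_r$. It commutes with $(u,v)$ and its fixed point set is $\bX$. By
Proposition \ref{cohomology}(ii), the trace of $\sigma\cdot(u,v)$ is $\Lambda_1$.
Since $\sigma^r=1$, this trace is congruent to $\Lambda_r$ modulo $1-\zeta_r$,
where $\zeta_r$ is a primitive $r$-th root of unity. Both are integers, so they
are congruent modulo $r$.

(c) \emph{There are integers $D\ne0$ and $a_i$, and complex numbers $\lambda_i$,
finite in number, such that $D\Sigma_r=\sum_ia_i\lambda_i^r$ for $r=1$ and for
all large primes $r$.} The first projection identifies the $\sigma F$-stable data
of $\bL^r$ with the $F^r$-stable data of $\bL$, and $(\bL^r)^{\sigma F}$ with
$\bL^{F^r}$. As $r$ is a large prime, the $F^r$-stable blocks are $F$-stable, and
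$wF\mapsto(wF)^r$ is a $W_\bL(\Lo)$-equivariant bijection from $W_\bL(\Lo)F$ to
$W_\bL(\Lo)F^r$. So the terms of $\Sigma_r$ are indexed by the data
$(\fc,\dots,\fc)$ with $\fc$ as in \eqref{classes}, and the denominators
$|W_\bL(\bM)^F|$ are unchanged.

The complex attached to $(\fc,\dots,\fc)$ is the $r$-th external tensor power of
the one attached to $\fc$. For an endomorphism $\alpha$ of a graded vector space,
the trace of $\alpha^{\otimes r}$ composed with the cyclic shift is the trace of
$\alpha^r$. Thus $Q^\bG_\fc(u)$ and $Q^\bL_\fc(v)$ are replaced by the traces of
$(q^{c_\iota}\varphi)^r$ on the same stalks. Likewise $|Z^0(\bM)^F|$ is replaced
by the trace of $F^r$ on $H^*_c(Z^0(\bM))$. Expanding in eigenvalues gives (c).

Suppose now that $\varepsilon=D(\Sigma_1-\Lambda_1)$ is not zero, and let $R$ be
the subring of $\mathbb C$ generated by $\varepsilon\inv$ and the $\lambda_i$.
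Using (c), (a) and (b) in turn, we get
$$\varepsilon^r\equiv D(\Sigma_r-\Lambda_1)=D(\Lambda_r-\Lambda_1)\equiv0
\pmod{rR}.$$
So every large prime is invertible in $R$. This is impossible: by the
Nullstellensatz $R$ maps to a number field, where the images of its generators
are integral away from finitely many primes. Hence $\Lambda_1=\Sigma_1$.
\end{proof}

\begin{corollary}\label{comparison}
For every $F$-stable datum $\fc$ of $\bL$ we have $\RLG(Q^\bL_\fc)=Q^\bG_\fc$.
\end{corollary}
\begin{proof}
Both sides are unipotently supported. As $\Lambda$ is real,
$\RLG(Q^\bL_\fc)(u)=\scal{Q^\bL_\fc}{\Lambda(u,-)}\LF$. This equals
$Q^\bG_\fc(u)$ by \eqref{classes} and Proposition \ref{known}(ii) for $\bL$.
\end{proof}
For $\bL=\bM$ this is the comparison of generalised Green functions of
\cite[Theorem 1.14]{GF} and \cite{Sh1,Sh2}, now with no condition on $q$ or on
the centre.

For the second formula, $\iota$ and $\gamma$ denote arbitrary $F$-stable
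irreducible equivariant local systems on unipotent classes of $\bG$ and $\bL$
respectively. For $\iota\in\IG^F$, with support $C_\iota$ and characteristic
function $\CY_\iota$, put $c_\iota=\frac12(\codim C_\iota-\dim Z(\Lo))$ and
$\tY_\iota=q^{c_\iota}\CY_\iota$. We use the same notation in $\bL$. By
\cite[(4.3), 4.4]{DLM} there are expansions
$$Q^{\bG,\IG}_{wF}=\sum_{\iota\in\IG^F}\tilde Q_\iota(wF)\tY_\iota,\qquad
Q^{\bL,\CI}_{wF}=\sum_{\gamma\in\CI^F}\tilde Q_\gamma(wF)\tY_\gamma$$
with real coefficients, and the $\tilde Q_\gamma$ form a basis of the class
functions on $W_\bL(\Lo)F$. The $R_{\iota,\gamma}$ of \cite[Lemma 6.9]{DLM} are
the coefficients in the expansion
$\tilde Q_\iota=\sum_\gamma R_{\iota,\gamma}\tilde Q_\gamma$ on that coset; in
particular they are real. Let $A(v)=C_\bL(v)/C_\bL^0(v)$, and let $v^\LF$ be the
$\LF$-class of $v$.

\begin{proposition}\label{second}
For all unipotent $u\in\GF$ and $v\in\LF$,
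$$Q^\bG_\bL(u,v)=|v^\LF|\inv|A(v)^F|\inv\sum_\CI
\sum_{\iota\in\IG^F,\,\gamma\in\CI^F}
\overline{\CY_\iota(u)}\,\CY_\gamma(v)\,R_{\iota,\gamma}\,q^{c_\iota-c_\gamma}.$$
\end{proposition}
\begin{proof}
Substitute the three expansions in Corollary \ref{comparison} and compare the
coefficients of $\tilde Q_\gamma$. This gives
$\RLG(\tY_\gamma)=\sum_\iota R_{\iota,\gamma}\tY_\iota$. By the second
orthogonality relation for $A(v)$, see \cite[(4.5)]{DLM}, the indicator function
of $v^\LF$ is $|A(v)^F|\inv\sum_\gamma\overline{\CY_\gamma(v)}\CY_\gamma$, where
$\gamma$ runs through all blocks. Its image under $\RLG$ takes at $u$ the real
value $|v^\LF|Q^\bG_\bL(u,v)$. Taking complex conjugates gives the formula.
\end{proof}

The factor $|A(v)^F|$ is printed as $|A(v)|$ in \cite[Proposition 4]{DM}. The two
agree when $F$ acts trivially on $A(v)$, and otherwise $|A(v)^F|$ is the correct
reading. For example, take $\bG=\bL=\mathrm{SL}_3$ split, $q\equiv-1\pmod3$ and
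$u=v$ regular. Then $|v^\LF|Q^\bG_\bL(u,v)$, the double sum and $|A(v)^F|$ all
equal $1$, whereas $|A(v)|=3$.

\end{document}
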